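\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\setminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}
\title{\huge\bfseries Stacked polytopes, fans and shellings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The generalized lower bound conjecture describes the simplicial
$d$-polytopes with $g_k=0$. In the form that Bj\"orner, Paffenholz,
Sj\"ostrand and Ziegler verified for Bier spheres, it says that the
boundary of such a polytope arises from that of a simplex by bistellar
$i$-flips with $i\le k-2$. The original, weaker form was proved by Murai
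and Nevo.

We show that the bistellar form is false whenever $3\le k\le d/2$, that
is, in every case except the classical one, $k=2$. For each $d\ge6$ we
construct a simplicial $d$-polytope with $g_3=0$ whose unique $2$-stacked
triangulation is not shellable. This disproves the shellability conjecture
of Bagchi and Datta, and with it McMullen's conjecture that these
triangulations are regular.

We also construct complete simplicial fans in $\R^d$, for all $d\ge4$,
that are not shellable and not even constructible.
\end{abstract}

\section*{Introduction}

In 1971 McMullen and Walkup \cite{MW} conjectured that for $2\le k\le d/2$
a simplicial $d$-polytope $P$ has $g_k(P)=0$ if and only if it has a
\emph{$(k-1)$-stacked} triangulation, one with no interior faces of
dimension $d-k$ or less. For $k=2$ these are the stacked polytopes (see
\cite{Kalai}), which grow from a simplex by attaching one simplex at a
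time. The stronger, bistellar form of the conjecture asks for such a
construction for every $k$: if $g_k(P)=0$, then $\partial P$ should be
obtainable from the boundary of a simplex by bistellar $i$-flips with
$i\le k-2$. Bj\"orner, Paffenholz, Sj\"ostrand and Ziegler
\cite[Sect.~5]{BPSZ} state the conjecture in this form and prove it for
Bier spheres. For these spheres they also prove the $g$-conjecture and
shellability.

Since then the $g$-conjecture has been established for all spheres
\cite{Adiprasito,PP}, and Murai and Nevo \cite{MN} have proved the original
conjecture of McMullen and Walkup. The triangulation they obtain is unique,
but their proof does not build it simplex by simplex. McMullen
\cite{McMullen} conjectured that it is always regular. Bagchi and Datta
\cite{BD} conjectured the weaker statement that it is always shellable,
which is equivalent to the bistellar form; see also the discussion at the
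end of \cite{MN}. Non-shellable stacked \emph{balls} are known
\cite{BD,MN}: take the join of a non-shellable ball $B$ with a large
simplex. The boundary of such a join is never polytopal, because $B$ is
the antistar of a vertex in one of its links, and antistars in polytopes
are shellable. To our knowledge both conjectures have remained open.

\smallskip\noindent
We prove the following.
\begin{itemize}\itemsep=0pt
\item For every $d\ge6$ there is a simplicial $d$-polytope with fewer than
  $10d^2$ vertices and $g_3=0$ whose $2$-stacked triangulation is not
  shellable (Theorem~\ref{thm:main}).
\item Hence the bistellar form of the generalized lower bound conjecture,
  and the conjectures of McMullen and of Bagchi and Datta, hold for a pair
  $(k,d)$ with $2\le k\le d/2$ if and only if $k=2$
  (Corollary~\ref{cor:main}).
\item For every $d\ge4$ there is a complete simplicial fan in $\R^d$ that
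  is not shellable, and not even constructible (Theorem~\ref{thm:fan}).
\end{itemize}
The last result concerns a second property of Bier spheres. Not all of
them are polytopal (an explicit example is given in \cite{FL}), but all of
them are realized by complete fans \cite{JTZ}. Complete simplicial fans are
always partitionable; see Kleinschmidt and Onn \cite{KO}. Whether they are
always shellable has, as far as we know, been open. The classical
non-shellable spheres \cite{Lickorish,HZ} contain knots with few edges. Our
argument uses no knots.

The polytopes are obtained by adding vertices to a polytope with $g_3=0$.
Each new vertex lies beyond a strip of facets. The strips overlap
cyclically, so that both ends of each strip are tucked under other strips.
Then none of the new simplices can be the last of them in a shelling. This
is the kind of obstruction present in Rudin's ball \cite{Rudin}. The main
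task is to realize the cyclic overlaps without creating interior faces of
codimension three.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Basic Definitions and Properties}

Our references are \cite{Ziegler} for polytopes, $h$-vectors and the
numbers $g_k=h_k-h_{k-1}$, \cite{DRS} for triangulations, and
\cite{Bjorner} for shellability and constructibility. Faces of simplicial
complexes are sets of vertices, and we write $\sigma+v$ and $\sigma-v$ for
adding and removing a vertex. All balls are PL. A \emph{ridge} is a face of
codimension one.

A \emph{bistellar $i$-flip} on a $(d-1)$-sphere replaces a subcomplex
$\sigma*\partial\tau$ by $\partial\sigma*\tau$, where $|\sigma|=d-i$,
$|\tau|=i+1$, and $\tau$ is not a face.

\begin{defi}
A simplicial $d$-ball is \emph{$r$-stacked} if all its faces with at most
$d-r$ vertices lie in its boundary. A simplicial $(d-1)$-sphere is
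\emph{$r$-stellated} if it can be obtained from the boundary of a
$d$-simplex by bistellar $i$-flips with $i\le r-1$.
\end{defi}

Thus the bistellar form of the conjecture says that $g_k(P)=0$ implies that
$\partial P$ is $(k-1)$-stellated. (Such polytopes are called ``$k$-stacked''
in \cite{BPSZ}. We follow the terminology of \cite{BD}.) We use two known
facts.

\begin{theorem}\label{thm:known}
Let $2\le k\le d/2$.
\begin{itemize}\itemsep=0pt
\item[\rm(i)] If a simplicial $d$-polytope $P$ has a $(k-1)$-stacked
  triangulation, then $g_k(P)=0$ {\rm\cite{MW}}.
\item[\rm(ii)] Two $(k-1)$-stacked $d$-balls with the same boundary complex
  are equal {\rm\cite{BD}, \cite[Thm.~2.3]{MN}}.
\end{itemize}
\end{theorem}

The next two lemmas are standard. We include their proofs.

\begin{lemma}\label{lem:flips}
Let $2\le k\le d/2$, and let $T$ be a $(k-1)$-stacked $d$-ball. If
$\partial T$ is $(k-1)$-stellated, then $T$ is shellable.
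\end{lemma}

\begin{proof}
Start with a $d$-simplex. For each flip, from $\sigma*\partial\tau$ to
$\partial\sigma*\tau$, attach the simplex $\sigma\cup\tau$. Suppose that
the ball built so far is $(k-1)$-stacked. Since $|\tau|\le k-1\le d-k+1$
and $\tau$ is not in the boundary, $\tau$ is not a face of this ball. So
the attachment is a shelling step. The faces that become interior contain
$\sigma$, and $|\sigma|\ge d-k+2$. We therefore end with a shellable
$(k-1)$-stacked ball with boundary $\partial T$. By
Theorem~\ref{thm:known}(ii) it is $T$.
\end{proof}

\begin{lemma}\label{lem:stuck}
Let $\mathcal Z$ be a non-empty set of facets of a simplicial ball $T$. For
$F\in\mathcal Z$ let $N(F)$ be the set of $v\in F$ for which $F-v$ lies in
another member of $\mathcal Z$. If $F\sm N(F)\in\partial T$ for all
$F\in\mathcal Z$, then $T$ is not shellable.
\end{lemma}

\begin{proof}
Suppose that $F$ is the last member of $\mathcal Z$ in a shelling of $T$.
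In the induced shelling of the link of $F\sm N(F)$, every ridge of the
facet $N(F)$ lies in an earlier facet. So this link has non-zero homology
in its top dimension. But the link of a boundary face is a ball.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Triangulations via weaves}

Let $Q$ be a simple $d$-polytope, $d\ge3$, with the origin in its interior,
and let $P_0$ be its polar. We identify the facets of $Q$ with the vertices
of $P_0$, and each face of $Q$ with the set of facets that contain it. So a
vertex $f$ of $Q$ is a $d$-element set, namely a facet of $P_0$. The edges
of $Q$ at $f$ are the sets $f-z$ for $z\in f$.

\begin{defi}\label{def:weave}
A \emph{weave} on $Q$ is a non-empty family of paths in the graph of $Q$,
each with at least two edges, that has the following properties.
\begin{itemize}\itemsep=0pt
\item[\rm(W1)] Each path $A$ lies in a $2$-face $\Phi_A$ and misses at
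  least one vertex of $\Phi_A$. Distinct paths have distinct $2$-faces.
\item[\rm(W2)] Two paths have at most one vertex in common. Such a vertex
  is an end of one of the paths and an inner vertex of the other.
\item[\rm(W3)] Each end of each path $A$ is an inner vertex of another path
  $B$. We call this vertex a \emph{junction}, and draw an arrow $A\to B$.
\item[\rm(W4)] For each facet $z$ of $Q$, there is no directed cycle of
  arrows among the paths $A$ whose $2$-face $\Phi_A$ lies in $z$.
\end{itemize}
\end{defi}

By (W2) the paths are edge-disjoint, and no vertex lies on three of them.
If a vertex $f$ lies on some path, its \emph{lower path} is the only path
through $f$ or, at a junction, the path that ends there. At a junction $f$
with arrow $A\to B$ we always denote the edge of $A$ by $f-w$, and the two
edges of $B$ by $f-x$ and $f-x'$. The facets $w,x,x'$ are distinct, and the
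remaining edges at $f$ belong to no path.

\begin{theorem}\label{thm:weave}
Suppose that $Q$ carries a weave and that $P_0$ has a $2$-stacked
triangulation $T_0$. Then there is a simplicial $d$-polytope $P$, obtained
from $P_0$ by adding one vertex for each path, that has a non-shellable
$2$-stacked triangulation.
\end{theorem}

We first cut the paths off $Q$. For each facet $z$ fix an affine function
$s_z$ that vanishes on $z$ and is positive in the interior of $Q$. For a
vertex $f$, the functions $s_z$ with $z\in f$ are affine coordinates with
origin $f$. So an affine function $\ell_A$ with $\ell_A(f)>0$ can be
written as
\begin{equation}\label{eq:slopes}
\ell_A\ =\ \ell_A(f)\Big(1-\sum_{z\in f}c_{A,z}\,s_z\Big).
\end{equation}
The numbers $c_{A,z}$ depend on $f$, which will be clear from the context.
The smaller $c_{A,z}$ is, the further the \emph{cap}
$C_A:=\{p\in Q:\ell_A(p)\ge0\}$ reaches along the edge $f-z$.

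\begin{lemma}\label{lem:cuts}
There are affine functions $\ell_A$, one for each path of the weave, with
the following properties.
\begin{itemize}\itemsep=0pt
\item[\rm(a)] $\ell_A$ is positive at the vertices of $A$. It is negative
  at the other vertices of $Q$ and at the origin.
\item[\rm(b)] No three caps have a common point. Two caps $C_A,C_B$ meet
  only if $A$ and $B$ share a junction $f$, and then every face of $Q$ that
  meets $C_A\cap C_B$ contains $f$.
\item[\rm(c)] At a junction $f$ with $A\to B$ we have $c_{B,z}<c_{A,z}$ for
  $z\in\{x,x'\}$, and $c_{A,z}<c_{B,z}$ for all other $z\in f$.
\item[\rm(d)] No point of $Q$ lies on more than $d$ of the hyperplanes
  $\{s_z=0\}$ and $\{\ell_A=0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau_A$ be the set of the $d-2$ facets that contain $\Phi_A$. By (W1)
there is an affine function $m_A$ that is positive at the vertices of $A$
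and negative at the other vertices of $\Phi_A$. We choose it so that
$\Phi_A\cap\{m_A\ge0\}$ lies in a small neighborhood of $\conv A$. By (W4),
for each facet $z$ we can assign positive integers $\rho_z(A)$ to the paths
with $z\in\tau_A$ so that they increase strictly along the arrows between
these paths. Put
\[
\ell_A\ :=\ m_A-\sum_{z\in\tau_A}M^{\rho_z(A)}s_z ,
\]
where $M$ is large. Then (a) holds, and $C_A$ lies in a neighborhood of
$\conv A$ that can be made as small as we like.

For $A\ne B$ the faces $\Phi_A$ and $\Phi_B$ share at most an edge. Hence
$\conv A\cap\conv B$ is empty or consists of the common junction. No three
of the sets $\conv A$ meet. So (b) holds by compactness once the
neighborhoods are small enough.

Now consider a junction $f$ with $A\to B$. If $z\in\{x,x'\}$, then the
other endpoint of the edge $f-z$ lies on $B$ but not on $A$. There
$\ell_B>0>\ell_A$, and so $c_{B,z}<c_{A,z}$. Every other $z\in f$ belongs
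to $\tau_B$, so $c_{B,z}$ grows like $M^{\rho_z(B)}$. If $z\notin\tau_A$,
then $c_{A,z}$ does not depend on $M$. If $z\in\tau_A$, then $c_{A,z}$
grows like $M^{\rho_z(A)}$, and $\rho_z(A)<\rho_z(B)$. This gives (c) for
large $M$.

A small generic perturbation of the $\ell_A$ preserves (a)--(c) and
achieves (d).
\end{proof}

Let $P$ be the polar of $\{p\in Q:\ell_A(p)\le0\text{ for all }A\}$. It is
the convex hull of $P_0$ and of one \emph{new} point $v_A$ for each path.
By (d), each facet of $P$ contains exactly $d$ points among the $v_A$ and
the vertices of $P_0$. So $P$ is simplicial, and every triangulation of $P$
on these points has boundary complex $\partial P$.

\begin{lemma}\label{lem:triangulation}
The simplices of $T_0$, together with the following \emph{outer} simplices,
form a triangulation $T$ of $P$:
\begin{itemize}\itemsep=0pt
\item[\rm(i)] $f+v_A$, for each vertex $f$ on a path, where $A$ is the
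  lower path of $f$;
\item[\rm(ii)] $f-x+v_A+v_B$ and $f-x'+v_A+v_B$, for each junction $f$ with
  $A\to B$.
\end{itemize}
\end{lemma}

\begin{proof}
Order the paths arbitrarily. Extend $T_0$ by placing the new points in this
order, joining each to the facets that are visible from it. In polar terms,
the facets visible from $v_A$ are the vertices with $\ell_A>0$ of the simple
polytope left by the earlier cuts.

By (b), such a vertex lies on at most one earlier hyperplane
$\{\ell_{A'}=0\}$. If it lies on none, it is a vertex of $A$ that is on no
earlier path. Otherwise it lies on an edge of $Q$. By (b) this is an edge
$f-z$ at the junction $f$ of $A$ and $A'$, and by \eqref{eq:slopes} we have
$c_{A,z}<c_{A',z}$. Conversely, suppose that $A'$ is an earlier path
through a vertex $f$ of $A$, and that $c_{A,z}<c_{A',z}$. Then the other
endpoint of $f-z$ is not on $A'$, since otherwise $\ell_{A'}>0>\ell_A$
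there. So $\ell_{A'}$ vanishes at a point of this edge, and $\ell_A>0$ at
that point. The point is in no third cap, so it is one of the vertices in
question. It corresponds to the facet $f-z+v_{A'}$.

Thus a vertex $f$ on a single path $A$ contributes the simplex $f+v_A$.
Consider a junction $f$ with $A\to B$, and put
\[
Z^+:=\{v_B,x,x'\},\qquad Z^-:=(f-x-x')+v_A,\qquad Z:=Z^+\cup Z^-.
\]
By (c), the junction contributes the simplices $Z-u$ with $u\in Z^+$ if $A$
is placed before $B$. It contributes those with $u\in Z^-$ if $B$ is placed
before $A$. From \eqref{eq:slopes} we get
\[
\frac{-\ell_B}{\ell_B(f)}+\sum_{z\in\{x,x'\}}(c_{A,z}-c_{B,z})\,s_z
\ =\
\frac{-\ell_A}{\ell_A(f)}+\sum_{z\in f-x-x'}(c_{B,z}-c_{A,z})\,s_z .
\]
Up to positive factors, the functions $s_z$, $-\ell_A$ and $-\ell_B$ are the
homogeneous coordinates of the points $z$, $v_A$ and $v_B$. So by (c) the
set $Z$ is a circuit with Radon partition $(Z^+,Z^-)$. The two families of
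simplices above are therefore the two triangulations of $\conv Z$, and they
agree on its boundary. Wherever the second one occurs, we replace it by the
first. The result is $T$.
\end{proof}

We say that the simplices in (i) and (ii) lie \emph{over} $f$. The point of
the last step is that $T$ looks at every junction as if $A$ had been placed
before $B$, although the arrows contain directed cycles.

\begin{proof}[Proof of Theorem~\ref{thm:weave}]
Each of the following ridges lies in exactly one simplex of $T$, and hence
in $\partial T$:
\begin{itemize}\itemsep=0pt
\item[(B0)] $f$, if the vertex $f$ of $Q$ is on no path;
\item[(B1)] $f-z+v_A$, if $A$ is the lower path of $f$ and the edge $f-z$
  is on no path;
\item[(B2)] $f-x-z+v_A+v_B$ and $f-x'-z+v_A+v_B$, if $f$ is a junction with
  $A\to B$ and $z\in f-x-x'$.
\end{itemize}
For (B0) this is clear. For (B1), condition (W1) shows that the other
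endpoint of the edge $f-z$ is not on $A$. So a simplex containing the ridge
lies over $f$, and only $f+v_A$ qualifies. For (B2), only the two simplices
of type (ii) over $f$ contain both $v_A$ and $v_B$, and the ridge lies in
just one of them.

\smallskip\noindent
\emph{$T$ is $2$-stacked.} It suffices to show that every face $\sigma$
with $d-2$ vertices lies in one of these ridges.

Suppose first that $\sigma$ contains no new point. Then $\sigma$ is a face
of $P_0$, because $T_0$ is $2$-stacked. So it is a $2$-face of $Q$. If some
edge of this $2$-face is on no path, then $\sigma$ lies in a ridge (B0) or
(B1). Otherwise two consecutive edges of the $2$-face belong to different
paths. They meet at a junction, where we may name them $f-x$ and $f-w$.
Then $\sigma=f-x-w$ lies in a ridge (B2).

Now let $\sigma$ contain a new point, and let it lie in a simplex over $f$.
If $f$ is not a junction, then $\sigma$ omits three elements of $f$. Only
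two edges at $f$ are on a path, so $\sigma$ lies in a ridge (B1). If $f$ is
a junction, let $O:=(f+v_A+v_B)\sm\sigma$. This set has four elements. It
meets $\{v_B,x,x'\}$ and does not contain both $v_A$ and $v_B$. In
particular it meets $f-x-x'$. If $O$ contains $x$ or $x'$, then $\sigma$
lies in a ridge (B2). If not, then $O$ consists of $v_B$ and three elements
of $f-x-x'$. One of these is different from $w$, so $\sigma$ lies in a
ridge (B1).

Since $d\ge3$, it follows in particular that all new points, and all
vertices of $P_0$, are vertices of $P$.

\smallskip\noindent
\emph{$T$ is not shellable.} We apply Lemma~\ref{lem:stuck} to the set
$\mathcal Z$ of outer simplices. If $e$ is an edge of a path $A$, then the
ridge $e+v_A$ lies in two outer simplices, one over each endpoint of $e$.
Also, the three simplices over a junction are pairwise adjacent. Hence at a
junction
\[
N(f+v_A)\supseteq\{x,x',w\},\qquad
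N(f-x+v_A+v_B)\supseteq\{v_B,x',v_A\},
\]
and likewise with $x$ and $x'$ exchanged. For these simplices $F$, the face
$F\sm N(F)$ has at most $d-2$ vertices, so it lies in $\partial T$.

Any other outer simplex is $F=f+v_A$, where $f$ is not a junction. By (W3),
$f$ is an inner vertex of $A$, and so $F\sm N(F)\subseteq\tau_A+v_A$. To
see that $\tau_A+v_A\in\partial T$, look at an end $g$ of $A$. This is a
junction, and $\tau_A=g-w-z$ for some $z\in g-w$. So $\tau_A+v_A$ lies in a
ridge (B2) if $z\in\{x,x'\}$, and in a ridge (B1) otherwise.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Weaves on wedges}

Fix $d\ge6$, and put $q:=d-2$ and $n:=2q$. We construct a weave on a simple
$3$-polytope, and then lift it to dimension $d$.

\subsubsection*{3.1 The three-dimensional pattern}

Consider the triangulated $2$-sphere with vertices $a_i$ ($i\in\Z_n$),
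$p_0$ and $p_1$, and with triangles
\[
t_i:=a_{i-1}a_ia_{i+1},\qquad t'_i:=a_ia_{i+2}\,p_{i\bmod2}
\qquad(i\in\Z_n).
\]
This is an antiprism with a pyramid on each base. The triangles around
$a_i$ are, in cyclic order, $t_i,t_{i-1},t'_{i-2},t'_i,t_{i+1}$. The first
four of them form a path
\begin{equation}\label{eq:pattern}
A_i\ :=\ (t_i,\ t_{i-1},\ t'_{i-2},\ t'_i)
\end{equation}
in the dual graph. Every triangle lies on exactly two paths: $t_i$ is an
end of $A_i$ and an inner vertex of $A_{i+1}$, while $t'_i$ is an end of
$A_i$ and an inner vertex of $A_{i+2}$.

We need some room near the ends. Write each triangle as $a_ia_{i'}o_0$,
where it is an end of $A_i$ and an inner vertex of $A_{i'}$. The path $A_i$
enters it across the edge $a_io_0$, and $A_{i'}$ crosses both of its edges
at $a_{i'}$. For $r=1,\dots,q-1$ in turn, stellarly subdivide the triangle
$a_ia_{i'}o_{r-1}$ with a new vertex $o_r$. Do this in all $2n$ original
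triangles. Finally, in one of them, subdivide $a_{i'}o_0o_1$ with a new
vertex $o$, and then $oo_0o_1$ with a new vertex $y$. Call the resulting
sphere $\Sigma$.

From now on $A_i$ denotes the path of all triangles of $\Sigma$ that
contain $a_i$ and lie in one of the four original triangles in
\eqref{eq:pattern}. By Steinitz's theorem, $\Sigma$ is dual to a simple
$3$-polytope $R$, and we regard the $A_i$ as paths on $R$. The construction
has these properties.
\begin{itemize}\itemsep=0pt
\item The paths satisfy (W1)--(W3), with $A_i$ lying in the facet $\Phi_i$
  dual to $a_i$. The arrows are $A_i\to A_{i+1}$ and $A_i\to A_{i+2}$.
\item At each of its two ends, $A_i$ finishes with vertices
  $u_1,\dots,u_q$, namely $u_r=a_io_{r-1}o_r$ for $r<q$ and
  $u_q=a_ia_{i'}o_{q-1}$. Here $u_q$ is the junction with $A_{i'}$, and
  $u_1,\dots,u_{q-1}$ lie on no other path. The two final segments of $A_i$
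  are disjoint.
\item The facet of $R$ dual to $y$ meets no path.
\end{itemize}

\subsubsection*{3.2 The lifted weave}

Let $\lambda$ be an affine function that is non-negative on $R$ and
vanishes there exactly on the facet dual to $y$. Define
\[
Q\ :=\ \Big\{(\xi,s)\in R\times\R_{\ge0}^{\Z_q}\ :\
\sum_{j\in\Z_q}s_j=\lambda(\xi)\Big\}.
\]
This is the iterated wedge of $R$ over that facet, in the sense of Klee and
Walkup \cite{KW}. It is a simple polytope of dimension $q+2=d$. Its facets
are the $q$ facets $y_j:=\{s_j=0\}$ and the preimages of the other facets
of $R$.

The face on which only $s_j$ may be non-zero is a copy of $R$, which we
call \emph{level~$j$}. A vertex $u$ of $R$ with $\lambda(u)>0$ gives $q$
vertices $(u,j)$ of $Q$, one on each level. If $uu'$ is an edge of $R$ on
which $\lambda>0$, and $j\ne l$, then $(u,j),(u',j),(u',l),(u,l)$ are the
vertices of a quadrilateral face of $Q$.

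\begin{lemma}\label{lem:base}
The polar $P_0$ of $Q$ has a $2$-stacked triangulation.
\end{lemma}

\begin{proof}
Let $D$ be the disc formed by the triangles of $\Sigma$ that do not contain
$y$, and let $Y:=\{y_j:j\in\Z_q\}$. The facets of $P_0$ that miss $y_0$ are
the sets $t\cup(Y-y_0)$ for triangles $t\in D$. Joining them to $y_0$
triangulates $P_0$ as the join of $D$ with the simplex on $Y$. An interior
face of this join contains $Y$ and a non-empty face of $D$. So it has at
least $q+1=d-1$ vertices.
\end{proof}

Copying the paths $A_i$ to all levels would give (W1)--(W3) but not (W4).
We therefore \emph{break} the two paths $A_{2j}$ and $A_{2j+1}$ on level
$j$. In this way each $A_i$ is broken on exactly one level. Let
$\mathcal W$ consist of the following paths.
\begin{itemize}\itemsep=0pt
\item If $A_i$ is not broken on level $l$, take its copy $A_i^l$ on that
  level.
\item If $A_i$ is broken on level $j$, let $A_i^j$ be its copy on that
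  level with $u_2,\dots,u_q$ removed at both ends. Take $A_i^j$, and at
  each of the two ends take the $q-1$ \emph{hooks}
  \[
  L_r\ :=\ \big((u_r,j+r),\ (u_r,j),\ (u_{r+1},j)\big),
  \qquad r=1,\dots,q-1 .
  \]
\end{itemize}
We call the paths $A_i^l$, shortened or not, \emph{straight}.

\begin{prop}\label{prop:weave}
$\mathcal W$ is a weave on $Q$.
\end{prop}

\begin{proof}
The path $A_i^l$ lies in the copy of $\Phi_i$ on level $l$ and misses one
of its vertices. The hook $L_r$ uses three vertices of a quadrilateral over
the edge $u_ru_{r+1}$, and different hooks lie over different edges. This
gives (W1).

Next we list the vertices that lie on more than one path. Consider an end
of $A_i$, and let $j$ be the level on which $A_i$ is broken.
\begin{itemize}\itemsep=0pt
\item For $r<q$, the vertex $(u_r,j)$ is the inner vertex of $L_r$. It is
  an end of $L_{r-1}$, or of $A_i^j$ if $r=1$.
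\item For $r<q$, the vertex $(u_r,j+r)$ is an end of $L_r$ and an inner
  vertex of $A_i^{j+r}$.
\item For each $l$, the vertex $(u_q,l)$ is an inner vertex of $A_{i'}^l$,
  even if that path is shortened. It is an end of $A_i^l$ if $l\ne j$, and
  of $L_{q-1}$ if $l=j$.
\end{itemize}
No pair of paths occurs twice in this list, and every end of every path
occurs. So (W2) and (W3) hold, and the arrows are
\[
A_i^l\to A_{i'}^l\ \ (l\ne j),\qquad
A_i^j\to L_1\to\dots\to L_{q-1}\to A_{i'}^j,\qquad
L_r\to A_i^{j+r}.
\]
We call the arrows of the last kind \emph{jumps}.

It remains to check (W4). Every directed cycle contains straight paths with
two different indices $i$. Indeed, there is no cycle of hooks alone, and a
jump ends at an unshortened path, whose successors have another index. The
preimage of a facet of $R$ contains the $2$-face of $A_i^l$ only if that
facet is $\Phi_i$. So (W4) holds for these facets of $Q$.

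The facet $y_l$ contains the $2$-faces of exactly those paths that have no
vertex on level $l$. Suppose that some of these paths form a directed
cycle. Order the other levels as $l+1<l+2<\dots<l+q-1$. Before making a
jump $L_r\to A_i^{j+r}$, the cycle passes through $A_i^j$ and
$L_1,\dots,L_r$. So none of $j,j+1,\dots,j+r$ equals $l$, and the jump
leads to a strictly later level. No other arrow changes the level of the
straight paths. Hence the cycle contains no jump, and all its straight
paths are on one level $j\ne l$.

The indices of these straight paths increase by $1$ or $2$ modulo $n$ at
each step. So the cycle passes through $A_{2j}^j$ or $A_{2j+1}^j$, and then
through a whole chain $L_1,\dots,L_{q-1}$. One of these hooks has a vertex
on level $l$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
For every $d\ge6$ there is a simplicial $d$-polytope $P$ with fewer than
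$10d^2$ vertices that has a non-shellable $2$-stacked triangulation $T$.
For every $k$ with $3\le k\le d/2$, this polytope has $g_k(P)=0$, the ball
$T$ is its only $(k-1)$-stacked triangulation, and $\partial P$ is not
$(k-1)$-stellated.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:weave}, using Lemma~\ref{lem:base} and
Proposition~\ref{prop:weave}. The polytope $Q$ has $4q^2-q+3$ facets, and
$\mathcal W$ has $2q^2$ straight paths and $4q(q-1)$ hooks. So $P$ has
$10q^2-5q+3$ vertices. A $2$-stacked ball is $(k-1)$-stacked for all
$k\ge3$. The remaining claims now follow from Theorem~\ref{thm:known} and
Lemma~\ref{lem:flips}.
\end{proof}

\begin{cor}\label{cor:main}
Let $2\le k\le d/2$. Each of the following statements is true if and only
if $k=2$.
\begin{itemize}\itemsep=0pt
\item[\rm(1)] The boundary of every simplicial $d$-polytope with $g_k=0$
  can be obtained from the boundary of a simplex by bistellar $i$-flips
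  with $i\le k-2$.
\item[\rm(2)] Every $(k-1)$-stacked triangulation of a simplicial
  $d$-polytope is shellable.
\item[\rm(3)] Every $(k-1)$-stacked triangulation of a simplicial
  $d$-polytope is regular.
\end{itemize}
\end{cor}

\begin{proof}
For $k=2$ the polytopes in question are the stacked polytopes \cite{Kalai}.
Their triangulation is obtained by placing one vertex at a time beyond a
single facet, so all three statements hold. For $k\ge3$,
Theorem~\ref{thm:main} refutes (1) and (2). It also refutes (3), because
regular triangulations are shellable \cite[Ch.~8]{Ziegler}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Shellability of fans}

A complete simplicial fan in $\R^d$ determines a simplicial $(d-1)$-sphere.
We call the fan shellable or constructible if this sphere is. Recall that a
pure complex is \emph{constructible} if it is a simplex, or if it is the
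union of two constructible complexes of the same dimension whose
intersection is constructible of dimension one less. Shellable complexes
are constructible. Constructible complexes are Cohen--Macaulay, and their
links are constructible \cite{Bjorner}.

We use the fact that every finite rational fan is a subfan of a complete
rational fan; see \cite{EI}. The complete fan can then be refined to a
simplicial one without changing any simplicial cone
\cite[Sect.~11.1]{CLS}.

\begin{theorem}\label{thm:fan}
For every $d\ge4$ there is a complete simplicial rational fan in $\R^d$
that is not constructible, and hence not shellable.
\end{theorem}

\begin{proof}
It suffices to treat $d=4$. The product with the complete fan on a line
raises the dimension by one and has the original fan as a link.

Let $m:=64$. We take two families of short segments in $\R^3$, a lower and
an upper one. Each is indexed by the triples $(r,c,\varepsilon)$ with a
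\emph{row} $r\in\{1,\dots,m\}$, a \emph{column} $c\in\{1,\dots,m\}$, and a
\emph{type} $\varepsilon\in\{\mathrm h,\mathrm v\}$. The midpoint of a
segment is $(c,r,0)$ in the lower family and $(c,r,1)$ in the upper one.
Its direction is $(1,0,0)$ for type~$\mathrm h$ and $(0,1,0)$ for
type~$\mathrm v$.

Consider the half-planes bounded by the line of a segment $a$ that pass
through the midpoints of the other family. If $a$ has type $\mathrm h$,
two such half-planes coincide exactly when the midpoints are in the same
row. If $a$ has type $\mathrm v$, the same holds for columns. Now perturb
all midpoints and directions slightly to generic rational positions. Then
no four midpoints are coplanar, any two of the lines are skew, and the
half-planes at each $a$ are distinct. The half-planes belonging to one row
(for type~$\mathrm h$) or to one column (for type~$\mathrm v$) remain
consecutive around $a$.

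For a lower segment $a$ and an upper segment $b$, call the tetrahedron
$ab:=\conv(a\cup b)$ a \emph{needle}. If the segments are short enough,
then needles with no common segment are disjoint. Needles with a common
segment meet only in that segment, since they lie in different wedges
around its line. So the needles generate a geometric simplicial complex.
The cones over it, placed in $\R^3\times\{1\}$, form a rational fan. Extend
this to a complete simplicial fan, and let $\Delta$ be the corresponding
$3$-sphere.

The needles containing a segment $a$ fall into $m$ \emph{bundles} of equal
size. They are grouped by the row of the other segment if $a$ has type
$\mathrm h$, and by its column if $a$ has type $\mathrm v$. Each bundle is
consecutive in the cyclic order of the needles around $a$.

Suppose that $\Delta$ is constructible. Decompose it repeatedly, always
passing to a part with at least half of the current needles. We reach a
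constructible $3$-dimensional subcomplex $\Gamma$ that contains a fraction
$p\in[\frac13,\frac23]$ of all needles. Links of edges in $\Gamma$ are
connected. So the needles of $\Gamma$ around any segment form a cyclic
interval, possibly empty. Call a bundle \emph{split} if some but not all of
its needles are in $\Gamma$. Then
\begin{equation}\label{eq:split}
\text{at most two of the $m$ bundles at any segment are split.}
\end{equation}

Say that two needles \emph{disagree} if exactly one of them is in $\Gamma$.
A needle $ab$ has six coordinates: the row, column and type of $a$ and of
$b$. Choose a needle uniformly at random, and replace one prescribed
coordinate by an independent uniform value. We bound the probability that
the old and the new needle disagree.

If the type of $b$ is replaced, both needles lie in the same uniformly
random bundle at $a$. By \eqref{eq:split} the probability is at most $2/m$.
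If the column of $b$ is replaced, giving $b'$, let $\bar a$ be the segment
of type $\mathrm h$ with the same row and column as $a$. In the sequence
\[
ab,\quad \bar ab,\quad \bar ab',\quad ab'
\]
consecutive needles share a bundle at $b$, at $\bar a$ and at $b'$,
respectively. In each case, given the segment, the bundle is uniformly
distributed. So the probability is at most $6/m$. The row of $b$ is treated
in the same way, using type $\mathrm v$, and the coordinates of $a$ are
symmetric to those of $b$.

Replacing the six coordinates one after another, we find that two
independent uniform needles disagree with probability at most
\[
2\cdot\frac2m+4\cdot\frac6m\ =\ \frac7{16}.
\]
But this probability equals $2p(1-p)\ge\frac49>\frac7{16}$.
\end{proof}

The bound $d\ge4$ is sharp, since all spheres of dimension at most two are
shellable.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

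\section{Further Observations}

\subsubsection*{5.1 A small example}

For $d=3$, condition (W4) is automatic, because each facet contains at most
one path. Moreover, every triangulation without interior vertices is
$2$-stacked. So Theorem~\ref{thm:weave} applies directly to the paths
\eqref{eq:pattern}, with $n=6$ and no subdivisions. It yields a simplicial
$3$-polytope with $8+6=14$ vertices that has a non-shellable triangulation
on its own vertex set. Rudin's ball \cite{Rudin} has the same number of
vertices. In the first case of Theorem~\ref{thm:main}, $d=6$, our polytope
has $143$ vertices. We have not tried to minimize this number.

\subsubsection*{5.2 Open problems}

Corollary~\ref{cor:main} leaves room for two weaker versions of the
bistellar conjecture. Let $P$ be a simplicial $d$-polytope with $g_k(P)=0$,
where $3\le k\le d/2$. Can $\partial P$ be reached from the boundary of a
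simplex if both the $i$-flips with $i\le k-2$ and their inverses are
allowed? Is the $(k-1)$-stacked triangulation of $P$ at least
constructible? Lemma~\ref{lem:stuck} does not decide either question.

The fans of Theorem~\ref{thm:fan} are rational, but we have no control over
the determinants of their cones. We do not know whether every complete
\emph{unimodular} fan is shellable.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
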